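\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[textwidth=14.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fM}{\mathfrak{M}}
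\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bl}{{\boldsymbol{\ell}}}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The sharp metric space Carleson theorem]{Sharp bounds and the endpoint
for Carleson operators on doubling metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The metric space Carleson theorem of Becker, van Doorn, Jamneshan, Srivastava
and Thiele is a restricted weak type estimate for $1<q\le2$ with constant
$O((q-1)^{-6})$. Under the same hypotheses we prove weak and strong $L^q$ bounds
for all $1<q<\infty$, with the optimal order of growth at both ends. In
particular, the exponent $6$ becomes $2$, and $2$ is best possible. We also
determine the endpoint. The operators map $L\log L\log\log\log L$ to weak $L^1$,
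and no Orlicz function of smaller order suffices, even for the Hilbert kernel
with smooth phases. On the unit interval, the largest rearrangement invariant
class on which they are all finite almost everywhere is the space $QA$ of Arias
de Reyna. Thus the recent $L\log L$ theorem for Fourier series does not extend
to this setting.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Almost everywhere convergence of Fourier series is decided by the size of
Carleson's operator, the supremum over all linear phases of the modulated
Hilbert transform. Kolmogorov's example \cite{Kol} rules out any useful bound
on $L^1$, while the theorems of Carleson \cite{Car} and Hunt \cite{Hunt} give
bounds on $L^q$ for $1<q<\infty$. Two related questions remain between these
results. The first is how fast the bounds deteriorate as $q$ tends to $1$. The
second is which functions near $L^1$ make the operator finite almost everywhere.

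For linear phases both questions have a long history. Hunt bounded the weak
$L^q$ norm by $O((q-1)^{-1})$ on characteristic functions, and Di Plinio and
Fragkos \cite{DF} did so on all of $L^q$. Sj\"olin \cite{Sj} proved convergence
in $L\log L\log\log L$, Antonov \cite{Ant} in $L\log L\log\log\log L$, and Arias
de Reyna \cite{AdR} in a larger space called $QA$. See \cite{Lie13} for another
approach to these results. A recent preprint of OpenAI \cite{OAI} reaches
$L\log L$. In the other direction, Gabdullin \cite{Gab}, improving on Konyagin
\cite{Kon}, found divergent series in every Orlicz class of growth
$o(t\sqrt{\log t})$.

Fefferman's proof \cite{Fef} of Carleson's theorem extends to other phases. Lie
\cite{Lie20} and Zorin-Kranich \cite{ZK} proved $L^q$ bounds for polynomial
phases. Near $L^1$, the purely quadratic operator is studied in \cite{FKL}.
Becker, van Doorn, Jamneshan, Srivastava and Thiele \cite{BDJST} replaced
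polynomials by axioms that make sense on any doubling metric measure space.
Their theorem, proved in full detail and formalized in the blueprint
\cite{Blue}, states that
\begin{equation}\label{old}
\int_G Tf\dmu\le\frac{2^{443a^3}}{(q-1)^6}\,\mu(G)^{1-\frac1q}\mu(F)^{\frac1q},
\qquad |f|\le\one_F,\quad 1<q\le2 ,
\end{equation}
in the notation recalled below. Becker, Jamneshan and Thiele \cite{BJT} deduced
$L^q$ bounds for all $1<q<\infty$, with a variation norm in the truncation.
They assume that balls have measure $CR^D$ and that the kernel is regular and
cancellative in both variables, and they do not track the dependence on $q$.

In this paper we answer both questions for the class of operators in
\cite{BDJST,Blue}, by proving upper bounds and matching lower bounds.

\subsection{Statement of the sharp metric space Carleson theorems}

We keep the hypotheses of \cite[Section 1.1]{Blue}. Fix an integer $a\ge4$. Let
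$(X,\rho)$ be a complete, locally compact metric space with open balls $B(x,R)$.
Let $\mu\ne0$ be a locally finite Borel measure such that
$\mu(B(x,2R))\le2^a\mu(B(x,R))$ for all $x$ and $R$.

Let $\Theta$ be a set of continuous real functions on $X$ with a common zero
$o$. It is \emph{compatible} if each ball $B$ comes with a metric $d_B$ on
$\Theta$ such that
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $|\vartheta(x)-\vartheta(y)-\theta(x)+\theta(y)|\le
d_B(\vartheta,\theta)$ for $x,y\in B$;
\item\label{A2} $d_{B(x_2,2R)}\le2^ad_{B(x_1,R)}$ if $x_1\in B(x_2,2R)$;
\item\label{A3} $d_{B_1}\le d_{B_2}$ if $B_1\subset B_2$;
\item\label{A4} $2d_{B(x_1,R)}\le d_{B(x_2,2^aR)}$ if
$B(x_1,R)\subset B(x_2,2^aR)$;
\item\label{A5} each $d_B$-ball is covered by $2^a$ such balls of half the
radius.
\end{enumerate}
It is \emph{cancellative} if every Lipschitz function $\varphi$ supported on a
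ball $B$ of radius $R$ satisfies, for all $\vartheta,\theta\in\Theta$,
\begin{equation}\label{canc}
\Big|\int_Be^{i(\vartheta-\theta)}\varphi\dmu\Big|\le
2^a\mu(B)\|\varphi\|_{\Lip(B)}(1+d_B(\vartheta,\theta))^{-1/a}.
\end{equation}
Here $\|\varphi\|_{\Lip(B)}$ is $\sup_B|\varphi|$ plus $R$ times the Lipschitz
constant of $\varphi$ on $B$. We assume both properties. Let $K$ be a measurable
kernel such that, for $x\ne y$ and $2\rho(y,y')\le\rho(x,y)$,
\[
|K(x,y)|\le\frac{2^{a^3}}{\mu(B(x,\rho(x,y)))},\qquad
|K(x,y)-K(x,y')|\le\frac{2^{a^3}(\rho(y,y')/\rho(x,y))^{1/a}}
{\mu(B(x,\rho(x,y)))}.
\]
Write $K[R_1,R_2]f(x)=\int_{R_1<\rho(x,y)<R_2}K(x,y)f(y)\dmu(y)$. Let
$Q:X\to\Theta$ be a Borel map with finite range, and put
$R_Q(\vartheta,x)=\sup\{r:d_{B(x,r)}(\vartheta,Q(x))<1\}$. With suprema over
$0<R_1<R_2$, set
\begin{align*}
Tf(x)&=\sup_{\vartheta\in\Theta}\sup_{R_1,R_2}|K[R_1,R_2](e^{i\vartheta}f)(x)|,\\
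T_Qf(x)&=\sup_{R_1,R_2}|K[R_1,R_2](e^{iQ(x)}f)(x)|,\\
T_*f(x)&=\sup_{R_1,R_2}\ \sup_{\rho(x,x')<R_1}|K[R_1,R_2]f(x')|,\\
T_Q^\vartheta f(x)&=\sup_{R_1,R_2}\ \sup_{\rho(x,x')<R_1}
|K[R_1,\min\{R_2,R_Q(\vartheta,x')\}]f(x')|.
\end{align*}
A \emph{Carleson operator} is an operator $\cT$ of one of the following two
kinds, where $g$ ranges over bounded measurable functions with support of
finite measure:
\begin{enumerate}[label=(\roman*)]
\item\label{kind1} $\cT=T$, and $\|T_*g\|_2\le2^{a^3}\|g\|_2$;
\item\label{kind2} $\cT=T_Q$, and $\|T_Q^\vartheta g\|_2\le2^{a^3}\|g\|_2$ for
all $\vartheta\in\Theta$.
\end{enumerate}
These are the operators of Theorems 1.1.1 and 1.1.2 in \cite{Blue}. Throughout,
$C$ and $c$ denote positive constants that depend only on $a$.

\begin{theorem}[sharp metric space Carleson]\label{thm-Lq}
Let $\cT$ be a Carleson operator. For all $1<q<\infty$ and $f\in L^q(X)$,
\begin{equation}\label{Lq}
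\|\cT f\|_{q,\infty}\le C\frac{q^2}{q-1}\|f\|_q,\qquad
\|\cT f\|_q\le C\frac{q^3}{(q-1)^2}\|f\|_q .
\end{equation}
In particular, for $1<q\le2$ and $|f|\le\one_F$,
\begin{equation}\label{new}
\int_G\cT f\dmu\le\frac{C}{(q-1)^2}\,\mu(G)^{1-\frac1q}\mu(F)^{\frac1q}.
\end{equation}
\end{theorem}

For the endpoint, let $\Phi(t)=t\log(e+t)\log\log\log(e^{e^e}+t)$ and
$A_k=2^{2^k}$. Let $\ent(x)=x\log(e+1/x)$ and $\ent(0)=0$, and define
\[
m_k(f)=2^k\int_{A_k}^{A_{k+1}}\mu\{|f|>t\}\,\mathrm{d}t,\qquad
\cE(f)=\sum_{k\ge0}\ent(m_k(f)).
\]
For comparison, an integrable $f$ on a finite measure space lies in $L\log L$
exactly when $\sum_km_k(f)<\infty$.

\begin{theorem}[endpoint metric space Carleson]\label{thm-end}
Let $\cT$ be a Carleson operator and $f\in L^1(X)$. For all $\lambda>0$,
\begin{equation}\label{modular}
\mu\{\cT f>\lambda\}\le C\int_X\Phi(|f|/\lambda)\dmu .
\end{equation}
If $\cE(f)<\infty$, then $\cT f$ is finite almost everywhere.
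\end{theorem}

A single operator shows that both theorems are optimal.

\begin{theorem}[optimality]\label{thm-opt}
Let $X=\R$ with the usual metric and measure, $a=4$, and $K(x,y)=1/(x-y)$. There
is a countable cancellative compatible set $\Theta$ of smooth functions for
which $T$ is a Carleson operator with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For each $1<q<\infty$ there are $F\subset[0,1]$ of positive measure and
$f$ with $|f|=\one_F$ such that both inequalities in \eqref{Lq} are reversed,
with $c$ in place of $C$. If $q\le2$, so is \eqref{new} with $G=[0,1]$.
\item Let $0\le h\in L^1(0,1)$ with $\cE(h)=\infty$. There is $f$ supported in
$[0,1]$ such that $|\{|f|>t\}|\le|\{h>t\}|$ for all $t>0$, and $Tf=\infty$
almost everywhere on $[0,1]$.
\end{enumerate}
\end{theorem}

The space $QA$ of \cite{AdR} consists of the functions $f$ on $[0,1]$ such that
$|f|\le\sum_{n\ge1}u_n$ for some bounded $u_n\ge0$ with
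\[
\sum_n(1+\log n)N(u_n)<\infty,\qquad
N(u)=\|u\|_1\log(e\|u\|_\infty/\|u\|_1).
\]
It is a rearrangement invariant lattice.

\begin{corollary}[optimal spaces]\label{cor}
Let $T$ be the operator of Theorem \ref{thm-opt}.
\begin{enumerate}[label=(\alph*)]
\item If $\Psi\ge0$ is nondecreasing and $\Psi(t)=o(\Phi(t))$ as $t\to\infty$,
there is $f\in L^1(0,1)$ with $\int_0^1\Psi(|f|)<\infty$ and $Tf=\infty$ almost
everywhere on $[0,1]$. In particular, this happens for some $f\in L\log L$.
\item We have $QA=\{f\in L^1(0,1):\cE(f)<\infty\}$. Hence $QA$ is the largest
rearrangement invariant lattice in $L^1(0,1)$ on which $T$ is finite almost
everywhere.
\end{enumerate}
\end{corollary}

\begin{remark}
Polynomials of bounded degree satisfy the axioms, see \cite{BJT}. So Theorems
\ref{thm-Lq} and \ref{thm-end} apply to the polynomial Carleson operators of
\cite{Lie20,ZK}, where the bounds near $L^1$ appear to be new. Optimality refers
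to the whole class of operators. We prove nothing new for linear phases, and we
do not decide whether $L\log L$ suffices for polynomial phases. We do not track
the dependence on $a$.
\end{remark}

\section{Proof of the sharp theorems, overview}\label{sec-over}

The upper bounds rest on one proposition and the lower bounds on another. We
state both here. Section \ref{sec-upper} deduces Theorems \ref{thm-Lq} and
\ref{thm-end} from the first, and Section \ref{sec-lambda} proves it. Section
\ref{sec-opt} deduces Theorem \ref{thm-opt} and Corollary \ref{cor} from the
second, and Section \ref{sec-example} proves it.

Let $M$ be the uncentered Hardy--Littlewood maximal operator. It is of weak
type $(1,1)$ and bounded on $L^2$.

\begin{proposition}[good lambda]\label{prop-lambda}
There is $C_0=C_0(a)$ such that for every Carleson operator $\cT$ and all
$f\in L^2(X)$, $\lambda>0$ and $t\ge1$,
\begin{equation}\label{goodlambda}
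\mu\{\cT f>C_0t\lambda,\ Mf\le\lambda\}\le e^{-t}\lambda^{-2}\|f\|_2^2 .
\end{equation}
\end{proposition}

The proof cuts the scales at each point at a density threshold $2^{-n}$, with
$n$ comparable to $t$. The scales of low density are small in $L^2$ by
\cite{Blue}. The other scales belong to about $2^n$ singular integrals with
fixed phases. These are exponentially integrable where $Mf\le\lambda$, so their
maximum is $O(n\lambda)$ outside a small set. Balancing a count of frequencies
against an exponential estimate goes back to Carleson and Hunt. Related
arguments for linear phases are in \cite{GTT,Lie13}. Exponential good lambda
inequalities are known for singular integrals \cite{Buc}, and for maximally
modulated ones with an $L^r$ maximal function, $r>1$, in place of $M$
\cite{Kar}.

We turn to the lower bounds. Call a family of smooth real functions
$\vartheta_\xi(y)=\xi y+p_\xi(y)$ on $\R$, indexed by $\xi\in\Xi\subset\Z$,
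\emph{almost linear} if $p_\xi(0)=0$, each $p_\xi'$ is supported in $[-1,2]$,
and
\begin{equation}\label{almostlinear}
\|p_\xi'-p_\eta'\|_\infty\le|\xi-\eta|^{1/2},\qquad\xi,\eta\in\Xi .
\end{equation}
Let $T_\Xi$ be the operator $T$ formed with these phases and the kernel
$1/(x-y)$. Let $n_1,n_2,\dots$ be independent random variables with
$\PP(n_k=n)=2^{-n}$ for $n\ge1$.

\begin{proposition}[finite example]\label{prop-example}
Let $\cK$ be a finite interval of positive integers and $\epsilon>0$. For
$k\in\cK$ let $h_k\ge0$ be a step function on $[0,1]$ with
$|\{h_k>0\}|\le2^{-12\cdot2^k}$. Put
\[
Y=\sum_{k\in\cK}2^{k+n_k}\|h_k\|_1\quad\text{if $n_k\le2^k$ for all $k\in\cK$},
\]
and $Y=0$ otherwise. There are a finite almost linear family and a step
function $f\ge0$ supported in $[0,1]$, whose nonzero values are values of the
$h_k$, such that for all $t\ge0$ and $\lambda>0$
\begin{align}
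|\{f>t\}|&\le2\sum_{k\in\cK}|\{h_k>t\}|,\label{ex1}\\
|\{x\in[0,1]:T_\Xi f(x)>\lambda/60\}|&\ge\PP(Y>\lambda)-\epsilon.\label{ex2}
\end{align}
\end{proposition}

As in the classical divergence examples \cite{Kol,Stein,Kon}, a logarithm is
gained by matching the phase to the sign of the kernel. Here the perturbation
$p_\xi$ supplies the sign, and $f$ only has to resonate with an arithmetic
progression of frequencies. This lets one function gain the full logarithm at
many density levels at once.

\subsection{Auxiliary results from the blueprint}\label{sec-aux}

We list what Section \ref{sec-lambda} takes from \cite{Blue}. Let $K$ and $Q$ be
as in \ref{kind2}, and let $D=2^{100a^2}$. Put
$K_s(x,y)=K(x,y)\psi(D^{-s}\rho(x,y))$, where $\psi\ge0$ is the Lipschitz cutoff
of \cite[Section 2]{Blue}. It is supported in $[\frac1{4D},\frac12]$, and
$\sum_{s\in\Z}\psi(D^{-s}r)=1$ for $r>0$. By \cite[Lemma 2.1.3]{Blue}, for all
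$x,y,y'$,
\begin{equation}\label{Ks}
|K_s(x,y)|\le\frac{C}{\mu(B(x,D^s))},\qquad
|K_s(x,y)-K_s(x,y')|\le\frac{C(\rho(y,y')/D^s)^{1/a}}{\mu(B(x,D^s))}.
\end{equation}
Define
\[
L_sf(x)=\int K_s(x,y)f(y)e^{i(Q(x)(y)-Q(x)(x))}\dmu(y),
\]
so that $|L_sf|\le CMf$.

Fix an integer $S\ge1$. Lemma 4.0.1 of \cite{Blue} gives a finite grid of Borel
cubes $I$, with scales $s(I)\in[-S,S]$ and centers $c(I)$, such that
\[
B(c(I),\tfrac14D^{s(I)})\subset I\subset B(c(I),4D^{s(I)}).
\]
There is a top cube $I_0$ of scale $S$ with center $o$. The cubes of each scale
partition $I_0$, and these partitions are nested. A cube remembers its scale,
and $I\subset J$ includes $s(I)\le s(J)$. Write $I_s(x)$ for the cube of scale
$s$ containing $x\in I_0$, and $d_I=d_{B(c(I),D^{s(I)}/4)}$. By
\cite[Lemma 2.1.2]{Blue}, \ref{A2} and \ref{A3},
\begin{equation}\label{metrics}
d_{I_{s-1}(x)}\le2^{-95a}d_{I_s(x)},\qquad d_{B(x,D^s)}\le2^{5a}d_{I_s(x)}.
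\end{equation}

Lemma 4.0.2 of \cite{Blue} gives a finite set of tiles. A tile $\fp$ has a cube
$I(\fp)$ of scale $s(\fp)$, a set $\Omega(\fp)\subset\Theta$, and a center
$\cQ(\fp)\in\Theta$. Write $d_\fp=d_{I(\fp)}$, and $B_\fp(\lambda)$ for the open
$d_\fp$-ball of radius $\lambda$ about $\cQ(\fp)$. Then
\begin{equation}\label{squeeze}
B_\fp(0.2)\subset\Omega(\fp)\subset B_\fp(1).
\end{equation}
For each cube $I$, the sets $\Omega(\fp)$ with $I(\fp)=I$ are pairwise disjoint
and cover $Q(X)$. If $I(\fp)\subset I(\fp')$ and $\Omega(\fp)$ meets
$\Omega(\fp')$, then $\Omega(\fp')\subset\Omega(\fp)$. In this case we write
$\fp\le\fp'$, which defines a partial order.

For a Borel set $G\subset B(o,\frac14D^S)$ put
\begin{gather*}
E_1(\fp)=\{x\in I(\fp)\cap G:Q(x)\in\Omega(\fp)\},\\
E_2(\lambda,\fp)=\{x\in I(\fp)\cap G:Q(x)\in B_\fp(\lambda)\},\\
\dens(\fp)=\sup\Big\{\lambda^{-a}\frac{\mu(E_2(\lambda,\fp'))}{\mu(I(\fp'))}:
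\lambda\ge2,\ I(\fp)\subset I(\fp'),\ B_{\fp'}(\lambda)\subset B_\fp(\lambda)\Big\}.
\end{gather*}
Given Borel functions $\sigma_1\le\sigma_2$ from $X$ to $[-S,S]\cap\Z$, put
$T_\fp f=\one_{E(\fp)}L_{s(\fp)}f$, where
\[
E(\fp)=\{x\in I(\fp):Q(x)\in\Omega(\fp),\ \sigma_1(x)\le s(\fp)\le\sigma_2(x)\}.
\]
On $G$ we have $\sum_\fp T_\fp f=\sum_{s=\sigma_1}^{\sigma_2}L_sf$. Note that
$\dens(\fp)$ does not depend on $\sigma_1,\sigma_2$.

\begin{proposition}[density decay, \cite{Blue}]\label{prop-quoted}
Let $\mu(G)>0$. There are a Borel set $G'$ with $2\mu(G')\le\mu(G)$ and pairwise
disjoint sets of tiles $\fS_m$, $m\ge0$, with these properties.
\begin{enumerate}[label=(\alph*)]
\item Every tile with $\mu(I(\fp)\cap G\setminus G')>0$ lies in some $\fS_m$.
\item If $\fp\in\fS_m$, then $\dens(\fp)>2^{4a-m}$.
\item For bounded Borel $f$ supported in $B(o,\frac14D^S)$,
\[
\Big\|\one_G\sum_{\fp\in\fS_m}T_\fp f\Big\|_2\le C(m+1)^32^{-m/(8a^4)}\|f\|_2 .
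\]
\end{enumerate}
\end{proposition}

This is the case $q=2$, $F=B(o,\frac14D^S)$ of \cite[Section 5]{Blue}, before
the last summation. In the notation used there, $G'$ is the set of Lemma 5.1.1.
The set $\fS_m$ is the union, over $k\le m$, of the sets $\mathfrak{C}_6(k,m,j)$
with $j\le2m+3$ and of the antichains with $n=m$ in Lemmas 5.5.1--5.5.4. Lemma
5.5.1 gives (a). All these sets lie in $\mathfrak{C}(k,m)$, whose definition
gives (b), since $\dens'_k(\{\fp\})\le\dens(\fp)$. The proofs of Lemmas 5.1.2
and 5.1.3 split $\fS_m$ into at most $C(m+1)^3$ pieces. Each piece is an
$m$-forest or an antichain with $\dens_1\le2^{4a+1-m}$. Propositions 2.0.4 and
2.0.3 bound these in $L^2$ by $C2^{-m/2}$ and $C2^{-m/(8a^4)}$ respectively,
which gives (c). The blueprint takes the least admissible $S$, but any larger
$S$ is allowed, see \cite[Section 2.1]{BDJST}.

\section{Proof of the upper bounds}\label{sec-upper}

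We assume Proposition \ref{prop-lambda}. The use of doubly exponential layers
follows Antonov \cite{Ant}, and their summation at the endpoint follows Stein
and Weiss \cite{SW}.

By dominated convergence, $\cT(\sum f_k)\le\sum\cT f_k$ whenever $\sum|f_k|$ is
locally integrable. Taking $t=1$ in \eqref{goodlambda} gives
\begin{equation}\label{weak2}
\mu\{\cT f>C_0\lambda\}\le C\lambda^{-2}\|f\|_2^2 .
\end{equation}
Write $f=\sum_{k\ge-1}f_k$, where
\[
f_{-1}=\sgn(f)\min\{|f|,2\},\qquad
f_k=\sgn(f)(\min\{|f|,A_{k+1}\}-A_k)_+\quad(k\ge0).
\]
Then $\|f_k\|_1=2^{-k}m_k(f)$ for $k\ge0$.

\begin{lemma}[one layer]\label{lem-layer}
For $k\ge0$ and $\lambda\ge A_{k+1}^{-1}$,
\[
\mu\{\cT f_k>4C_02^k\lambda\}\le C\|f_k\|_1/\lambda .
\]
\end{lemma}

\begin{proof}
Apply \eqref{goodlambda} with $t=2^{k+2}$. We have
$e^{-t}\le A_{k+1}^{-2}\le\lambda/A_{k+1}$ and
$\|f_k\|_2^2\le A_{k+1}\|f_k\|_1$, so the right side is at most
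$\|f_k\|_1/\lambda$. Add the measure of $\{Mf_k>\lambda\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Lq}]
By homogeneity, the weak bound follows from
\begin{equation}\label{level}
\mu\{\cT f>Cq^2/(q-1)\}\le C\|f\|_q^q .
\end{equation}
Let $1<q\le2$, and use Lemma \ref{lem-layer} with $\lambda_k=A_k^{1-q}$. Then
\[
\sum_{k\ge0}2^k\lambda_k=\sum_{k\ge0}2^k2^{-(q-1)2^k}\le\frac{C}{q-1},\qquad
\sum_{k\ge0}\frac{\|f_k\|_1}{\lambda_k}\le
\int_0^\infty t^{q-1}\mu\{|f|>t\}\,\mathrm{d}t\le\|f\|_q^q .
\]
The term $f_{-1}$ is covered by \eqref{weak2}, since
$\|f_{-1}\|_2^2\le2\|f\|_q^q$. This proves \eqref{level}.

Let $q>2$. The term $f\one_{\{|f|>1\}}$ is covered by \eqref{weak2}. For $j\ge0$
let $f^j$ be the restriction of $f$ to $\{2^{-j-1}<|f|\le2^{-j}\}$. Since
$Mf^j\le2^{-j}$ everywhere, \eqref{goodlambda} with $t=q(j+1)$ gives
\[
\mu\{\cT f^j>C_0q(j+1)2^{-j}\}\le2^{-q(j+1)}\mu\{f^j\ne0\}\le\|f^j\|_q^q .
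\]
Summing over $j$ proves \eqref{level}.

For the strong bound, interpolate between $q_0=(q+1)/2$ and $q_1=2q$. Both weak
norms are at most $Cq^2/(q-1)$, and the Marcinkiewicz theorem loses the factor
\[
2\Big(\frac q{q-q_0}+\frac q{q_1-q}\Big)^{1/q}\le\frac{6q}{q-1}.
\]
H\"older's inequality now gives \eqref{new}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-end}]
Let $m_k=m_k(f)$ and $u_k=\cT f_k/(4C_0)$ for $k\ge0$. Since
$2^k/A_{k+1}\le2^{-k-1}$, Lemma \ref{lem-layer} gives
$\mu\{u_k>\beta\}\le Cm_k/\beta$ for $\beta\ge2^{-k-1}$. Let
$\epsilon_k\in[2^{-k-1},1]$ and $v_k=(\min\{u_k,1\}-\epsilon_k)_+$. Then
$u_k\le\epsilon_k+v_k$ wherever $u_k\le1$. Integrating over
$\epsilon_k\le\beta\le1$ shows
\begin{equation}\label{trunc}
\mu\{u_k>1\}+\int v_k\dmu\le Cm_k\log(e/\epsilon_k).
\end{equation}

First take $\epsilon_k=\max\{2^{-k-1},(k+1)^{-2}\}$. By \eqref{weak2},
\eqref{trunc} and Chebyshev's inequality for $\sum v_k$,
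\[
\mu\{\cT f>C\}\le C\|f\|_1+C\sum_{k\ge0}m_k\log(k+2).
\]
On $[A_k,A_{k+1}]$ we have $2^k\log(k+2)\le C\Phi(t)/t$, and $\Phi(t)/t$ is
increasing and at least $1$. So the right side is at most
$C\int\Phi(|f|)\dmu$. Scaling and $\Phi(2t)\le C\Phi(t)$ give \eqref{modular}.

Now let $\cE(f)<\infty$ and take $\epsilon_k=\min\{1,m_k+2^{-k-1}\}$. Both
$\epsilon_k$ and the right side of \eqref{trunc} are summable. So at almost
every point, $u_k\le1$ for all large $k$ and $\sum v_k<\infty$. Each $\cT f_k$,
$k\ge-1$, is finite almost everywhere by \eqref{weak2}. Hence so is $\cT f$.
\end{proof}

\section{Proof of the Good Lambda Proposition}\label{sec-lambda}

We use the notation of Section \ref{sec-aux}.

\begin{lemma}[finitary good lambda]\label{lem-finitary}
There is $C_2=C_2(a)$ with the following property. Let $n\ge1$ be an integer and
let $f$ be a bounded Borel function supported in $B(o,\frac14D^S)$. Suppose that
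on $G$ we have $Mf\le1$ and $|\sum_{s=\sigma_1}^{\sigma_2}L_sf|>C_2n$. Then
$\mu(G)\le C2^{-n/(8a^4)}\|f\|_2^2$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop-lambda}]
We may take $\lambda=1$. Restricting $f$ to $\{|f|\le j\}\cap B(o,j)$ increases
neither $Mf$ nor $\|f\|_2$, and $\cT f$ is at most the lower limit of $\cT$
applied to these restrictions. By Fatou's lemma we may assume that $f$ is
bounded with bounded support. Then $Tf$ is an increasing limit of functions
$T_Qf$, see \cite[Section 3]{Blue}, and $T_Q^\vartheta\le T_*$. So it suffices
to treat $\cT=T_Q$.

Given $R_1<R_2$, all but at most four of the functions $\psi(D^{-s}\cdot)$ are
either supported in $(R_1,R_2)$ or vanish there. Hence
\[
T_Qf\le\sup_{s_1\le s_2}\Big|\sum_{s=s_1}^{s_2}L_sf\Big|+CMf .
\]
For large $S$, let $G$ be the set of points of $B(o,\frac14D^S)$ where $Mf\le1$
and the supremum, restricted to $s_1,s_2\in[-S,S]$, exceeds $C_2n$. Let
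$\sigma_1,\sigma_2$ be Borel maximizers and apply Lemma \ref{lem-finitary}. The
sets $G$ increase with $S$, so
\[
\mu\{T_Qf>C_2n+C,\ Mf\le1\}\le C2^{-n/(8a^4)}\|f\|_2^2 .
\]
Take $n=\lceil C't\rceil$ with $C'=C'(a)$ large.
\end{proof}

The proof of Lemma \ref{lem-finitary} uses the next estimate for a fixed phase,
which we prove in Section \ref{sec-tree}.

\begin{lemma}[exponential tree bound]\label{lem-tree}
Let $\vartheta\in\Theta$. Let $h$ be a bounded Borel function supported in
$I_0$, with $Mh\le1$ on $G$. For $x\in G$ put
\[
b_s(x)=\int K_s(x,y)h(y)\dmu(y)\quad\text{if }d_{I_s(x)}(\vartheta,Q(x))<2^{-5a},
\]
and $b_s(x)=0$ otherwise. For a cube $I$ and $x\in G\cap I$ put
\[
U_I(x)=\max_{-S\le s_1\le s_2\le s(I)}\Big|\sum_{s=s_1}^{s_2}b_s(x)\Big| .
\]
There is $C_1=C_1(a)$ such that for all cubes $I$ and integers $k\ge0$,
\[
\mu\{x\in G\cap I:U_I(x)>C_1k\}\le2^{-k}\mu(I).
\]
\end{lemma}

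\subsection{Proof of the Finitary Good Lambda Lemma}

Assume $\mu(G)>0$. Call a tile \emph{heavy} if
$\mu(E_1(\fp))>2^{-n}\mu(I(\fp))$, and let $\fM$ be the set of maximal heavy
tiles. Two tiles whose sets $E_1$ intersect are comparable. So the sets
$E_1(\fu)$, $\fu\in\fM$, are disjoint, and
\begin{equation}\label{count}
\sum_{\fu\in\fM}\mu(I(\fu))\le2^n\mu(G).
\end{equation}
For $x\in G$ let $\tau(x)$ be the largest $s\in[-S,S]$ such that some
$\fu\in\fM$ satisfies
\begin{equation}\label{tau}
I_s(x)\subset I(\fu),\qquad d_{I_s(x)}(Q(x),\cQ(\fu))\le2^n .
\end{equation}
If there is no such $s$, put $\tau(x)=-S-1$. The function $\tau$ is Borel.

\begin{lemma}[light tiles]\label{lem-light}
If $x\in E_1(\fp)$ and $s(\fp)>\tau(x)$, then $\dens(\fp)\le2^{4a-n}$.
\end{lemma}

\begin{proof}
Suppose $\dens(\fp)>2^{4a-n}$. Then there are $\lambda\ge2$ and $\fp'$ with
$I(\fp)\subset I(\fp')$, $B_{\fp'}(\lambda)\subset B_\fp(\lambda)$ and
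\begin{equation}\label{dense}
\mu(E_2(\lambda,\fp'))>2^{-n}(16\lambda)^a\mu(I(\fp')).
\end{equation}
In particular $16\lambda<2^n$. Consider the tiles $\fp''$ with cube $I(\fp')$
for which $\Omega(\fp'')$ meets $B_{\fp'}(\lambda)$. Their centers lie in
$B_{\fp'}(\lambda+1)$. By \ref{A5}, this ball is covered by at most
$(10(\lambda+1))^a\le(16\lambda)^a$ balls of radius $0.2$. Each of those
contains at most one center, by \eqref{squeeze} and disjointness of the sets
$\Omega(\fp'')$. The sets $E_1(\fp'')$ cover $E_2(\lambda,\fp')$, so by
\eqref{dense} some $\fp''$ is heavy.

Choose $\fu\in\fM$ with $\fp''\le\fu$. Then $I(\fp)\subset I(\fu)$ and
$\cQ(\fu)\in\Omega(\fp'')$. Pass from $Q(x)$ to $\cQ(\fu)$ through $\cQ(\fp)$,
$\cQ(\fp')$ and $\cQ(\fp'')$. Since $d_\fp\le d_{\fp'}$, this gives
\[
d_\fp(Q(x),\cQ(\fu))\le1+\lambda+(\lambda+1)+1\le2^n .
\]
So \eqref{tau} holds with $s=s(\fp)$, contradicting $s(\fp)>\tau(x)$.
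\end{proof}

\begin{lemma}[heavy scales]\label{lem-heavy}
There is a Borel set $N\subset G$ with $\mu(N)\le\mu(G)/8$ such that on
$G\setminus N$
\[
\Big|\sum_{\sigma_1\le s\le\min\{\sigma_2,\tau\}}L_sf\Big|\le Cn .
\]
\end{lemma}

\begin{proof}
For each $\fu\in\fM$ apply Lemma \ref{lem-tree} with $\vartheta=\cQ(\fu)$,
$h=e^{i\vartheta}f$, $I=I(\fu)$ and $k=n+3$. Let $N$ be the union of the
exceptional sets. By \eqref{count}, $\mu(N)\le\mu(G)/8$.

Let $x\in G\setminus N$ with $\tau(x)\ge-S$. Choose $\fu$ satisfying \eqref{tau}
with $s=\tau(x)$, and let $\vartheta=\cQ(\fu)$. The scales
$\tau(x)-n<s\le\tau(x)$ contribute at most $Cn$, because
$|L_sf(x)|\le CMf(x)\le C$. If $s=\tau(x)-j\ge-S$ with $j\ge n$, then by
\eqref{metrics}
\[
d_{I_s(x)}(\vartheta,Q(x))\le2^{n-95aj}<2^{-5a},\qquad
d_{B(x,D^s)}(\vartheta,Q(x))\le2^{5a+n-95aj}\le2^{-j}.
\]
Hence \ref{A1} and \eqref{Ks} give
$|L_sf(x)-e^{-i\vartheta(x)}b_s(x)|\le C2^{-j}$. The remaining scales form an
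interval of integers below $s(\fu)$. So they contribute at most
$U_{I(\fu)}(x)+C\le C_1(n+3)+C$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-finitary}]
Let $\sigma_1'=\max\{\sigma_1,\tau+1\}$ on $G\setminus N$ and
$\sigma_1'=\sigma_1$ elsewhere. If $C_2$ is large, Lemma \ref{lem-heavy} gives
\begin{equation}\label{rest}
\Big|\sum_{\sigma_1'\le s\le\sigma_2}L_sf\Big|>1\quad\text{on }G\setminus N .
\end{equation}
In particular $\sigma_1'\le\sigma_2$ everywhere. Form $E(\fp)$ and $T_\fp$ with
$\sigma_1',\sigma_2$, and apply Proposition \ref{prop-quoted}. If $E(\fp)$ meets
$G\setminus N$, then $\dens(\fp)\le2^{4a-n}$ by Lemma \ref{lem-light}. By (b),
such a tile does not lie in $\fS_m$ for $m\le n$. By (a), the sum in
\eqref{rest} therefore equals $\sum_{m>n}\sum_{\fp\in\fS_m}T_\fp f$ almost
everywhere on $G\setminus(N\cup G')$. This set has measure at least
$\frac38\mu(G)$. So (c) gives
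\[
\tfrac38\mu(G)\le\Big(C\sum_{m>n}(m+1)^32^{-m/(8a^4)}\|f\|_2\Big)^2
\le C2^{-n/(8a^4)}\|f\|_2^2 .\qedhere
\]
\end{proof}

\subsection{Proof of the Exponential Tree Bound Lemma}\label{sec-tree}

\begin{proof}[Proof of Lemma \ref{lem-tree}]
Assume $G\ne\emptyset$ and fix $I$. Call a cube $J\subset I$ \emph{bad} if there
are $x'\in G\cap J$ and $s_2\in[s(J),s(I)]$ with
\begin{equation}\label{bad}
\Big|\sum_{s=s(J)}^{s_2}b_s(x')\Big|>C_1 .
\end{equation}
We claim that for large $C_1$ the union of the bad cubes has measure at most
$\mu(I)/2$. The lemma follows from this claim by induction on $k$. Indeed, if
$x\in G\cap I$ lies in no bad cube, then $U_I(x)\le C_1$. If $x$ lies in a
maximal bad cube $J$, then splitting each sum at the scale $s(J)$ shows
$U_I(x)\le C_1+U_J(x)$.

To prove the claim, we replace $h$ by a bounded function. Let $\cL$ consist of
the maximal cubes among those $L$ for which $s(L)=-S$ or
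$B(c(L),8D^{s(L)})\cap G=\emptyset$. These cubes partition $I_0$, and
$I_0\notin\cL$. If $L'$ is the parent of $L\in\cL$, then
$B(c(L'),8D^{s(L')})$ contains $L$, meets $G$, and has measure at most
$C\mu(L)$. Hence $\int_L|h|\dmu\le C\mu(L)$. Let $g$ be equal to the mean of $h$
on each $L\in\cL$, and zero outside $I_0$. Then $|g|\le C$. Put
$B^*=B(c(I),21D^{s(I)})$, $g^*=g\one_{B^*}$ and
\[
\Delta=\sum_{L\in\cL,\ L\subset B^*}\ \sum_{s\ge s(L)}D^{(s(L)-s)/a}\mu(L)\,
\frac{\one_{B(c(L),13D^s)}}{\mu(B(c(L),13D^s))}.
\]
Then $\|\Delta\|_1\le C\mu(I)$ and $\|g^*\|_2^2\le C\mu(I)$.

Let $J$ be bad, with $x'$ and $s_2$ as in \eqref{bad}. Let $s_1=s(J)$, and let
$x\in J$ be arbitrary, so that $\rho(x,x')<8D^{s_1}$. By \eqref{metrics}, the
scales with $d_{I_s(x')}(\vartheta,Q(x'))<2^{-5a}$ form an initial segment.
Decreasing $s_2$, we may assume that it belongs to this segment. Then
\eqref{metrics} also gives $D^{s_2}\le R_Q(\vartheta,x')$.

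Let $s_1\le s\le s_2$, and suppose that $K_s(x',\cdot)$ does not vanish
identically on $L\in\cL$. Then $\rho(x',c(L))<\frac12D^s+4D^{s(L)}$. Since
$x'\in G$, the definition of $\cL$ forces $s(L)\le s$. Hence
$x\in B(c(L),13D^s)$, $L\subset B^*$, and
$\mu(B(c(L),13D^s))\le C\mu(B(x',D^s))$. The function $h-g$ has mean zero on
$L$, so \eqref{Ks} gives
\[
\sum_{s=s_1}^{s_2}\Big|\int K_s(x',y)(h-g)(y)\dmu(y)\Big|\le C\Delta(x).
\]

For the contribution of $g$ we may replace $g$ by $g^*$, by the support of
$K_s$. If $s_1=s_2$, this contribution is at most $C$. Otherwise, compare
$\sum_{s=s_1}^{s_2}\psi(D^{-s}r)$ with the indicator of $(8D^{s_1},D^{s_2})$.
The difference is at most $1$ in modulus and is supported in
$[\frac14D^{s_1-1},8D^{s_1}]\cup[\frac14D^{s_2},D^{s_2}]$. The integral of
$|K(x',\cdot)|$ over the corresponding two annuli is at most $C$. Taking
$R_1=8D^{s_1}$ and $R_2=D^{s_2}$ in the definition of $T_Q^\vartheta$, we get
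\[
\Big|\sum_{s=s_1}^{s_2}\int K_s(x',y)g(y)\dmu(y)\Big|\le T_Q^\vartheta g^*(x)+C .
\]
Thus $C_1<T_Q^\vartheta g^*+C\Delta+C$ on every bad cube. By \ref{kind2} and
the Cauchy--Schwarz inequality, the right side has integral at most $C\mu(I)$
over $I$. Chebyshev's inequality proves the claim.
\end{proof}

\section{Proof of the Optimality Theorem}\label{sec-opt}

We assume Proposition \ref{prop-example}.

\subsection{The modulation functions}

\begin{lemma}[almost linear families]\label{lem-axioms}
Every almost linear family is compatible and cancellative on $\R$ with $a=4$,
and $T_\Xi$ is a Carleson operator.
\end{lemma}

\begin{proof}
Put $o=0$ and $d_{B(x,R)}(\vartheta_\xi,\vartheta_\eta)=4R|\xi-\eta|$. By
\eqref{almostlinear}, $|\vartheta_\xi'-\vartheta_\eta'|\le2|\xi-\eta|$, which
gives \ref{A1}. Properties \ref{A2}--\ref{A4} are immediate. For \ref{A5}, cut
an interval into four equal parts and choose a point of $\Xi$ in each part that
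contains one.

Let $B$ have radius $R$ and let $u=R|\xi-\eta|$. For $u\le1$ the bound
\eqref{canc} is trivial. Let $u>1$. We have
$\int|\varphi'|\le2\|\varphi\|_{\Lip(B)}$ and
\[
\int_B|p_\xi'-p_\eta'|\le|\xi-\eta|^{1/2}\min\{2R,3\}\le\sqrt{6u}.
\]
Integrating by parts against $e^{i(\xi-\eta)y}$ gives
\[
\Big|\int_Be^{i(\vartheta_\xi-\vartheta_\eta)}\varphi\Big|\le
\frac{2+\sqrt{6u}}{|\xi-\eta|}\|\varphi\|_{\Lip(B)}
\le3u^{-1/2}|B|\|\varphi\|_{\Lip(B)} .
\]
This proves \eqref{canc}, since $3u^{-1/2}\le16(1+4u)^{-1/4}$.

The kernel bounds are clear. Finally $T_*g\le2H^*g+16Mg$, where
$H^*g(x)=\sup_r|\int_{|x-y|>r}g(y)(x-y)^{-1}\mathrm{d}y|$. By Cotlar's
inequality, the $L^2$ norm of $T_*$ is far below $2^{64}$.
\end{proof}

Enumerate all data $(\cK,(h_k),\epsilon)$ for Proposition \ref{prop-example} in
which $\epsilon$ and all values and breakpoints of the $h_k$ are rational. We
obtain finite almost linear families $\Xi_1,\Xi_2,\dots$. Add a linear function
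$\nu_jy$ to every phase of the $j$th family. If the integers $\nu_j$ are chosen
successively large enough, the union of the shifted families is almost linear.
Let $\Theta$ be this union. By Lemma \ref{lem-axioms}, $T$ is a Carleson
operator, and $T(e^{-i\nu_jy}f)\ge T_{\Xi_j}f$. So for all rational data there
is a function $f$ such that $|f|$ has the properties in Proposition
\ref{prop-example} and \eqref{ex2} holds for $Tf$.

\subsection{The lower bounds}

\begin{proof}[Proof of Theorem \ref{thm-opt}(a)]
For $q>2$ take $f=e^{-i\vartheta}\one_{[0,1]}$ with any $\vartheta\in\Theta$.
Then $Tf>q$ on $(-e^{-q},0)$, so $\|Tf\|_q\ge\|Tf\|_{q,\infty}\ge q/e$.

For $q\le2$ choose $g=2^k$ with $2\le(q-1)g<4$, and let $\sigma=2^{-12g}$. Take
$\cK=\{k\}$, $h_k=\one_{[0,\sigma)}$ and $\epsilon=2^{-g-1}$. We obtain $f$ with
$|f|=\one_F$ and $|F|\le2\sigma$. Hence
\[
\|f\|_q\le2\sigma\,2^{12g(q-1)/q}\le2^{49}\sigma .
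\]
For $1\le n\le g$, the variable $Y$ equals $2^ng\sigma$ with probability
$2^{-n}$, and otherwise $Y=0$. So the right side of \eqref{ex2} is at least
$\frac12\PP(Y>\lambda)$ whenever this probability is positive. It follows that
\[
|\{Tf>g\sigma/60\}|\ge\frac14,\qquad
\|Tf\|_q\ge\int_0^1Tf\ge\frac{\EE Y}{120}=\frac{g^2\sigma}{120}.
\]
Since $g\ge2/(q-1)$, these are the three required bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-opt}(b)]
Let $Z_k=\{A_k<h\le A_{k+1}\}$ and $\beta_k=2^k\int_{Z_k}h$. Then
$m_k(h)\le\sum_{l\ge0}2^{-l}\beta_{k+l}$. The function $\ent$ is increasing and
subadditive, and $\ent(2^{-l}x)\le2^{-l}(1+l)\ent(x)$. Hence
$\sum\ent(\beta_k)=\infty$.

Round the nonzero values of $h\one_{Z_{k+4}}$ down to powers of two. Replace the
measure on which each value is taken by a rational number between a quarter and
a half of it. This defines a rational step function $h_k$, with nonzero values
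in $[A_{k+4},A_{k+5}]$, such that
\begin{equation}\label{hk}
2|\{h_k>t\}|\le|Z_{k+4}\cap\{h>t\}|,\qquad
y_k:=2^k\|h_k\|_1\ge2^{-7}\beta_{k+4}.
\end{equation}
Its support has measure at most $\|h\|_1/A_{k+4}$, which is below
$2^{-12\cdot2^k}$ for large $k$.

For $0<y\le\frac12$ we have
$\EE\min\{1,2^{n_k}y\}\ge y\lfloor\log_2(1/y)\rfloor$, and for $y>\frac12$ this
expectation is $1$. Since $\sum\ent(y_k)=\infty$, we get
$\sum\EE\min\{1,2^{n_k}y_k\}=\infty$. By independence, $\sum2^{n_k}y_k=\infty$
almost surely. Also $\sum\PP(n_k>2^k)<\infty$. So we can choose successive
intervals $\cK_1,\cK_2,\dots$ of large integers, with at least one unused
integer between neighbors, whose variables $Y_j$ satisfy
$\PP(Y_j>j)\ge1-2^{-j}$.

Let $f_j$ be the function obtained from $\cK_j$ and $\epsilon=2^{-j}$. By
\eqref{ex2} and the Borel--Cantelli lemma, $Tf_j(x)\to\infty$ for almost every
$x\in[0,1]$. By Theorem \ref{thm-Lq}, each $Tf_j$ is finite almost everywhere.
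Because of the gaps, the nonzero values of $|f_j|$ are at least twice all values
of $|f_l|$ with $l<j$. So $\sum|f_j|\le2\sup|f_j|$. For any choice of signs,
\eqref{ex1} and \eqref{hk} show that $f=\frac12\sum\pm f_j$ satisfies
\[
|\{|f|>t\}|\le\sum_j|\{|f_j|>t\}|\le|\{h>t\}| .
\]

Choose the signs independently and uniformly. Fix $x$ such that the numbers
$Tf_j(x)$ are finite and tend to infinity. If $f'$ arises from $f$ by changing
the $j$th sign, then $Tf(x)+Tf'(x)\ge Tf_j(x)$. So $Tf(x)\ge\frac12Tf_j(x)$ with
probability at least $\frac12$, for every $j$. Hence $Tf(x)=\infty$ with
probability at least $\frac12$. This event is unaffected by changing finitely
many signs, so it has probability $1$. By Fubini's theorem, some choice of signs
works for almost every $x\in[0,1]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) Let $k_j$ be a rapidly increasing sequence. For $k_j\le k<2k_j$ let
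$h=A_{k+1}$ on a set of measure $(2^kA_{k+1}k_j\log k_j)^{-1}$, these sets being
disjoint, and let $h=0$ elsewhere. For these $k$ we have
$m_k(h)\ge(2k_j\log k_j)^{-1}$. So each $j$ contributes at least $\frac12$ to
$\cE(h)$. Each $j$ contributes at most $C$ to $\int\Phi(h)$, and hence $o(1)$ to
$\int\Psi(h)$. Thus $\int_0^1\Psi(h)<\infty$ if the $k_j$ grow fast enough.
Apply Theorem \ref{thm-opt}(b).

(b) Let $\cE(f)<\infty$. The layers $f_k$, $k\ge0$, of Section \ref{sec-upper}
satisfy $N(f_k)\le C\gamma_k$ with $\gamma_k=m_k(f)+2^{-k}$. To see this,
distinguish whether $\|f_k\|_1\ge4^{-k}$, and use that $N(u)$ increases with
both norms of $u$. List the layers by decreasing $\gamma_k$. The position of
$f_k$ is at most $\gamma_k^{-1}\sum_l\gamma_l$, and $\sum\ent(\gamma_k)<\infty$.
Hence $f\in QA$.

For the converse we follow \cite{AdR}. The weak bound in \eqref{Lq} with
$q=1+1/\log(e\|u\|_\infty/\|u\|_1)$ gives $\|Tu\|_{L^{1,\infty}(0,1)}\le CN(u)$
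for bounded $u$ supported in $[0,1]$. By \cite{SW,Kal},
\[
\Big\|\sum_nv_n\Big\|_{1,\infty}\le C\sum_n(1+\log n)\|v_n\|_{1,\infty}.
\]
So $Tf$ is finite almost everywhere on $[0,1]$ for every $f\in QA$. If some
$h\in QA$ had $\cE(h)=\infty$, Theorem \ref{thm-opt}(b) would give $f\in QA$
contradicting this. The last assertion follows from Theorems \ref{thm-end} and
\ref{thm-opt}(b).
\end{proof}

\section{Proof of the Finite Example Proposition}\label{sec-example}

We first construct the example on a torus of large dimension, for the conjugate
function of an ordered dual group \cite{Hel}. We then move it to the line along
rapidly growing frequencies, a device familiar from \cite{Bou}.

\subsection{The model on a torus}

Let $\TT=\R/2\pi\Z$ with its probability measure. On $\TT^d$ let $\cH$ be the
multiplier $-i\sgn(\nu_j)$, where $\nu_j$ is the last nonzero entry of the
frequency $\nu$, and let $\cH1=0$. Then
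\begin{equation}\label{lex}
\cH=\sum_{j=1}^dH_j\EE_j,
\end{equation}
where $H_j$ is conjugation in the $j$th variable and $\EE_j$ averages over all
later variables. Let $J=[0,\pi)\subset\TT$ and $r=2\one_J-1$. The conjugate
function of $r$ is $\tilde r(z)=\frac2\pi\log|\tan(z/2)|$, and that of $\one_J$
is $\tilde r/2$.

For $k\in\cK$ put $g=g_k=2^k$ and introduce a block of variables
\[
z_1,t_1,z_2,t_2,\dots,z_g,t_g,w,
\]
in this order. Arrange the blocks by \emph{decreasing} $k$, and add one last
variable $v$. This defines $\TT^d$. Below, products over blocks run over $\cK$.

In block $k$, let $W_k=\{|w|\le\pi2^{-5g}\}$ and
\[
\phi_k=\one_{W_k}(w)\prod_{n=1}^g\one_J(t_n),\qquad
\chi_k=\one_{W_k}(w)(1-\one_J(t_g)).
\]
Label the triples $(n,\zeta,\omega)$ with $1\le n\le g$,
$\zeta\in\pi2^{-g}\Z/2\pi\Z$ and $\omega\in\{\pm1,\pm i\}$ by the integers
$1\le\ell\le8g2^g$. If $\ell$ labels $(n,\zeta,\omega)$, put
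\[
u_{k,\ell}=e^{i\ell w}\cdot
\begin{cases}\omega\,r(z_n-\zeta)&\text{if }t_g\in J,\\
1&\text{otherwise.}\end{cases}
\]
Let $\gamma_{k,\ell}$ be the mean of $e^{i\ell w}$ over $W_k$. It is real. Since
$\ell\le2^{3g}$, we have $|\ell w|\le\pi2^{-2g}$ on $W_k$, so
$1-2^{-g}\le\gamma_{k,\ell}\le1$. Any product of such numbers over distinct
blocks is therefore at least $\frac12$. For a choice of labels
$\bl=(\ell_k)_{k\in\cK}$ put $U_\bl=\prod_ku_{k,\ell_k}$.

The function $\phi_k\prod_{j<k}\chi_j$ is the indicator of a set of measure
\[
\pi_k=2^{-6g_k}\prod_{j<k}2^{-5g_j-1}\ge2^{-12g_k}.
\]
By the assumption on $h_k$, there is a step function $h_k^*\ge0$ on $\TT$ with
$|\{h_k^*>t\}|=|\{h_k>t\}|/\pi_k$ for all $t\ge0$. We take it constant on
half-open arcs. Put
\[
F_k=h_k^*(v)\,\phi_k\prod_{j<k}\chi_j,\qquad F=\sum_{k\in\cK}F_k .
\]
Each $F_k$ has the distribution of $h_k$. The supports are disjoint, since
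$\phi_j\chi_j=0$.

Realize $n_k$, on the event $n_k\le g_k$, as the first index $n$ with
$t_n\notin J$ in block $k$. This has the right joint distribution and makes $Y$
a step function on $\TT^d$.

\begin{lemma}[model lower bound]\label{lem-model}
Each $U_\bl F$ has mean zero, and $\max_\bl|\cH(U_\bl F)|\ge Y/30$ almost
everywhere.
\end{lemma}

\begin{proof}
Let $\ell_k$ label $(n,\zeta,\omega)$. With $z_n,t_n$ taken from block $k$,
\[
U_\bl F_k=\Big(\prod_{j>k}u_{j,\ell_j}\Big)\,\omega\,r(z_n-\zeta)\,
\big(e^{i\ell_kw}\phi_k\big)\Big(\prod_{j<k}e^{i\ell_jw}\chi_j\Big)h_k^*(v),
\]
where each $w$ belongs to the block of the adjacent factor. Only
$r(z_n-\zeta)$ depends on $z_n$, and it has mean zero. This proves the first
assertion.

Now apply \eqref{lex} at a point where $n_k=n$. The terms of the variables
before $z_n$ vanish, because they average over $z_n$. The terms of the variables
after $t_n$ vanish, because they retain the factor $\one_J(t_n)=0$. In the two
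remaining terms, the factors $\one_J(t_1),\dots,\one_J(t_{n-1})$ equal $1$. Thus
almost everywhere on $\{n_k=n\}$,
\begin{equation}\label{formula}
\cH(U_\bl F_k)=\omega\big[\tilde r(z_n-\zeta)+r(z_n-\zeta)\tilde r(t_n)\big]\,
2^{n-1}\|h_k\|_1\prod_{j>k}u_{j,\ell_j}\prod_{j\le k}\gamma_{j,\ell_j}.
\end{equation}

Fix a generic point with $n_k\le g_k$ for all $k$. We choose the labels $\ell_k$
in order of decreasing $k$. Take $n=n_k$. The two points $\zeta$ of the grid
adjacent to $z_n$ give opposite signs of $r(z_n-\zeta)$. Take one with
$r(z_n-\zeta)\tilde r(t_n)\le0$. The bracket in \eqref{formula} is then at most
\[
\tfrac2\pi\log\tan(\pi2^{-g-1})\le\tfrac2\pi\log2^{1-g}\le-g/5 .
\]
The number $\prod_{j>k}u_{j,\ell_j}$ is already determined and has modulus one.
Choose $\omega$ so that $-\omega\prod_{j>k}u_{j,\ell_j}$ has real part at least
$1/\sqrt2$. Whatever labels are chosen later, \eqref{formula} gives
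\[
\operatorname{Re}\cH(U_\bl F_k)\ge\frac{g_k}5\cdot2^{n_k-1}\|h_k\|_1\cdot
\frac1{\sqrt2}\cdot\frac12\ge\frac{2^{k+n_k}\|h_k\|_1}{30}.
\]
Sum over $k$.
\end{proof}

\subsection{Transfer to the real line}

\begin{proof}[Proof of Proposition \ref{prop-example}]
For a large integer $\Lambda$ put $\Lambda_j=\Lambda^{3^j}$, and define
$\Gamma:\R\to\TT^d$ by $\Gamma(y)=(\Lambda_1y,\dots,\Lambda_dy)$. For fixed
$\nu\in\Z^d\setminus\{0\}$, the number $\sum\nu_j\Lambda_j$ tends to $\pm\infty$
as $\Lambda\to\infty$, with the sign of the last nonzero $\nu_j$. This has two
consequences. By Weyl's criterion, for Riemann integrable $u$,
\begin{equation}\label{weyl}
\int_0^1u\circ\Gamma\longrightarrow\int_{\TT^d}u .
\end{equation}
By Plancherel's theorem, for a trigonometric polynomial $P$ of mean zero,
\begin{equation}\label{planch}
\|H(\one_{[0,1]}\,P\circ\Gamma)-\one_{[0,1]}\,(\cH P)\circ\Gamma\|_{L^2(\R)}
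\longrightarrow0,
\end{equation}
where $H$ is the Hilbert transform on $\R$, with multiplier $-i\sgn$.

Put $f=\one_{[0,1]}\,F\circ\Gamma$. The function $F$ has finitely many level
sets $\{F>t\}$, and each is a finite union of boxes of positive measure. So
\eqref{weyl} gives \eqref{ex1} for large $\Lambda$.

Fix $\delta>0$. Write $u_{k,\ell}=e^{i(\ell w+\alpha_{k,\ell})}$, where
$\alpha_{k,\ell}$ is a real step function of the variables $z_n,t_n$ of block
$k$. Approximate $\alpha_{k,\ell}$ in $L^2$ by a real trigonometric polynomial
$\alpha'_{k,\ell}$ in the same variables. Do this so closely that the resulting
products $U_\bl'$ satisfy $\|(U_\bl'-U_\bl)F\|_2<\delta$. Choose also
trigonometric polynomials $P_\bl$ of mean zero with
$\|U_\bl F-P_\bl\|_2<\delta$. None of these choices depends on $\Lambda$.

Let $j(k)$ be the position of the variable $w$ of block $k$. Fix a smooth real
function $\beta$, supported in $[-1,2]$ and equal to $1$ on $[0,1]$. Define
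\[
\xi_\bl=\sum_k\ell_k\Lambda_{j(k)},\qquad
p_\bl(y)=\beta(y)\sum_k\alpha'_{k,\ell_k}(\Gamma(y))-\sum_k\alpha'_{k,\ell_k}(0),
\]
and $\vartheta_\bl(y)=\xi_\bl y+p_\bl(y)$. Let $\bl\ne\bl'$, let $k$ be the
least index at which they differ, and let $j=j(k)$. The contributions of the
later blocks cancel in the differences. So for some $C'$ independent of
$\Lambda$,
\[
|\xi_\bl-\xi_{\bl'}|\ge\Lambda_j-C'\Lambda_{j-1},\qquad
\|p_\bl'-p_{\bl'}'\|_\infty\le C'\Lambda_{j-1}.
\]
Since $\Lambda_j=\Lambda_{j-1}^3$, the $\xi_\bl$ are distinct and the family is
almost linear for large $\Lambda$. Let $\Xi$ be the set of the $\xi_\bl$.

On $[0,1]$, the function $e^{i\vartheta_\bl}$ is a unimodular constant times
$U_\bl'\circ\Gamma$. Hence
$T_\Xi f\ge\max_\bl|H(\one_{[0,1]}(U_\bl'F)\circ\Gamma)|$ almost everywhere. We
have $\|U_\bl'F-P_\bl\|_2<2\delta$. So \eqref{weyl}, \eqref{planch} and the
$L^2$ isometry of $H$ give
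\[
\limsup_{\Lambda\to\infty}\|H(\one_{[0,1]}(U_\bl'F)\circ\Gamma)
-(\cH P_\bl)\circ\Gamma\|_{L^2(0,1)}\le2\delta .
\]
Let $N_0$ be the number of choices of $\bl$, which does not depend on $\delta$.
The function $(Y/30-\max_\bl|\cH P_\bl|)_+$ is Riemann integrable. By Lemma
\ref{lem-model}, its $L^2(\TT^d)$ norm is at most $N_0\delta$. Using
\eqref{weyl} once more,
\[
\limsup_{\Lambda\to\infty}\|(\tfrac1{30}Y\circ\Gamma-T_\Xi f)_+\|_{L^2(0,1)}
\le3N_0\delta .
\]
The function $Y$ takes finitely many values. Choose $\delta$ small and then
$\Lambda$ large. By Chebyshev's inequality,
$T_\Xi f\ge\frac1{60}Y\circ\Gamma$ on $[0,1]$ outside a set of measure
$\epsilon/2$. By \eqref{weyl}, we may also assume that
$|\{y\in[0,1]:Y(\Gamma(y))>\lambda\}|\ge\PP(Y>\lambda)-\epsilon/2$ for all
$\lambda>0$. This proves \eqref{ex2}.
\end{proof}

\end{document}
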